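\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb, amsthm, mathtools}
\usepackage[square,sort,comma,numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\bs}{{\pmb{\sigma}}}
\newcommand{\bt}{{\pmb{\tau}}}
\newcommand{\bw}{{\pmb{\omega}}}
\newcommand{\Q}{\mathcal{Q}_N}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\prem}{p_{\mathrm{REM}}}
\newcommand{\Zcl}{Z^{\mathrm{cl}}_N}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\langle -|\,#1\,|-\rangle}

\title{Sharp Dynamical Asymptotics of the REM\\ and of $p$-Spin Glasses under independent spin-flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

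\begin{document}
\maketitle

\begin{abstract}
We consider the energy of a mean-field spin glass integrated along the simple random walk on the hypercube. For the Random Energy Model (REM), Manai and Warzel found the exponential growth rate of the quenched moment generating function. We determine this function up to a factor $1+o(1)$ in the whole phase diagram, transition lines included. We also prove the two conjectures in their paper in sharper form. We obtain the density of states of the Quantum REM in the flat state up to a factor $1+o(1)$, and we show that the cumulant generating function of the $p$-spin glass tends to that of the REM, with an explicit $1/p$ correction. Finally, we establish the joint large deviation principle for energy and activity. Its rate function is not convex.
\end{abstract}

\section{Introduction}

Biasing a Markov process by a time-integrated observable can produce phase transitions in the space of trajectories. For the energy of Derrida's Random Energy Model (REM) \cite{Der80,Bov06}, such transitions were found by Garrahan, Manai and Warzel \cite{GMW23} under all-to-all dynamics, and by Manai and Warzel \cite{MW25} under independent spin flips. Both works identify the exponential order of the moment generating function. The second one formulates two conjectures, one on the spectral measure behind this function and one on $p$-spin glasses.

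At exponential order one sees neither the fluctuations due to the disorder nor the competition of the phases on a transition line. Since the transition is of first order, the large deviations of the energy are not determined either. This paper settles these points and proves both conjectures.

\subsection{Trajectory observables and their generating function}

Let $\Q=\{-1,1\}^N$ be the Hamming cube, with distance $d$, adjacency matrix $T$ and overlap $R(\bs,\bt)=N^{-1}\sum_i\sigma_i\tau_i$. Let $P_t$ be the law of the walk $\bw:[0,t]\to\Q$ which starts from the uniform distribution and flips each spin at unit rate. We write $K_t[\bw]$ for the number of jumps and $U_t[\bw]=\int_0^tU(\bw(u))\,du$ for the integral of an energy function $U:\Q\to\mathbb R$. Set
$$
\Gamma:=e^{-s},\qquad H:=\Gamma T+\lambda U,\qquad |-\rangle:=2^{-N/2}\sum_{\bs}|\bs\rangle .
$$
By the Feynman--Kac formula, the moment generating function and the scaled cumulant generating function (SCGF) are
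\begin{equation}
Z_N(t,\lambda,s):=\int e^{\lambda U_t-sK_t}\,dP_t=e^{-tN}\fl{e^{tH}},\qquad \theta_N:=\frac{\ln Z_N}{Nt}.
\end{equation}
In the REM, the values $U(\bs)$ are independent centered Gaussians of variance $N$, and $H$ is the Hamiltonian of the Quantum REM (QREM). The disorder has law $\PP$. Almost sure statements hold for any coupling of the different $N$. With $\beta_c=\sqrt{2\ln2}$, the static partition function $\Zcl(\beta):=2^{-N}\sum_\bs e^{\beta U(\bs)}$ satisfies, almost surely \cite{Bov06},
\begin{equation}\label{eq:prem}
\lim_{N\to\infty}\frac1N\ln\Zcl(\beta)=\prem(\beta):=\max_{0\le\delta\le\beta_c}\Big(\beta\delta-\frac{\delta^2}2\Big),\qquad\beta\ge0 .
\end{equation}
The main theorem of \cite{MW25} states that, almost surely,
\begin{equation}\label{eq:MW}
\lim_{N\to\infty}\theta_N=\theta:=\max\{\Gamma,\,t^{-1}\prem(t\lambda)\}-1 .
\end{equation}
The first entry describes the active phase. The second describes the inactive phases, which are paramagnetic for $t\lambda<\beta_c$ and glassy for $t\lambda>\beta_c$. Throughout, we abbreviate
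\begin{equation}
v:=\min\{t\lambda,\beta_c\},\qquad h:=\lambda v,\qquad\text{so that}\quad \prem(t\lambda)=th-v^2/2 .
\end{equation}
In particular, $h>\Gamma$ in the inactive phases and on their boundary.

\subsection{Sharp asymptotics for the REM}

Our main result refines \eqref{eq:MW} for all values of the parameters.

\begin{theorem}\label{thm:main}
Let $U$ be the REM, $t,\lambda>0$ and $s\in\mathbb R$. Almost surely, as $N\to\infty$,
\begin{equation}\label{eq:main}
Z_N(t,\lambda,s)=(1+o(1))\,e^{-tN}\left[e^{t\Gamma N+t\lambda^2/\Gamma}+\Big(\frac{h}{h-\Gamma}\Big)^2e^{t\Gamma^2/h}\,\Zcl(t\lambda)\right],
\end{equation}
where the second term is omitted if $h\le\Gamma$.
\end{theorem}

The limit laws of $\Zcl$ are known \cite{BKL02}. In probability, $e^{-N\prem(\beta)}\Zcl(\beta)$ tends to $1$ for $\beta<\beta_c$ and to $1/2$ for $\beta=\beta_c$. For $\beta>\beta_c$, it converges in law to a positive $\beta_c/\beta$-stable variable after multiplication by $N^{\beta/(2\beta_c)}$. Hence \eqref{eq:main} gives the limit law of the rescaled $Z_N$ everywhere. For example, take $s=0$ and $\prem(t\lambda)=t$. Then $Z_N$ converges in probability to $e^2+4e^{t/2}$ on the boundary of the paramagnetic phase, to $e^2+2\sqrt2$ at the triple point, and to $e^{t\lambda^2}$ on the boundary of the glass phase.

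The same method yields the density of states in the flat state.

\begin{theorem}\label{thm:dos}
Let $U$ be the REM, $\lambda>0$ and $\lambda\delta>\Gamma>0$. If $\delta<\beta_c$, then almost surely
\begin{equation}\label{eq:dos}
\fl{1_{(\lambda\delta N,\infty)}(H)}=(1+o(1))\Big(\frac{\lambda\delta}{\lambda\delta-\Gamma}\Big)^2e^{\Gamma^2/\lambda^2}\,\frac{e^{-N\delta^2/2}}{\delta\sqrt{2\pi N}} .
\end{equation}
If $\delta>\beta_c$, the left side almost surely vanishes for large $N$.
\end{theorem}

The exponential rate $-\delta^2/2$ was conjectured in \cite[Sec.~2.2]{MW25} for all $\lambda\delta>\Gamma$. That paper proves it as an upper bound and obtains equality for $\lambda\delta>2\Gamma$.

The closest earlier result at this precision is the spectral analysis \cite{MW23}. It determines $\ln\operatorname{Tr}e^{tH}$ up to $o(1)$ off the first-order line. It also contains the second-order energy shifts that appear in \eqref{eq:main}, and the $\ell^1$-norm $\beta_c/(\beta_c-\Gamma)$ of the localized ground state for $\lambda=1$. Its description of localized eigenvectors is confined to the edge of the spectrum, whereas \eqref{eq:main} and \eqref{eq:dos} involve all energies above $\Gamma N$. For flip rates of order $1/N$, the semigroup was studied in \cite{AGH20}.

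\subsection{Large deviations of energy and activity}

\begin{theorem}\label{thm:ldp}
Let $U$ be the REM and $t>0$. Almost surely, the law of $(U_t/N,K_t/N)$ under $P_t$ satisfies a large deviation principle on $\mathbb R\times[0,\infty)$ with speed $N$ and good rate function
\begin{equation}\label{eq:rate}
I(x,k)=\min_{|x|/\beta_c\le\tau\le t}\Big\{\frac{x^2}{2\tau^2}+t-k+k\ln\frac{k}{t-\tau}\Big\}.
\end{equation}
Here $0/0=0$, the last term vanishes for $k=0$, and $\min\emptyset=\infty$. In particular, $U_t/N$ has the rate function
\begin{equation}\label{eq:J}
J(x)=\begin{cases}
\frac32|x|^{2/3},&|x|\le\min\{t^{3/2},\beta_c^3\},\\
t+x^2/(2t^2),&t^{3/2}<|x|\le\beta_ct,\\
\ln2+|x|/\beta_c,&\beta_c^3<|x|\le\beta_ct,\\
\infty,&|x|>\beta_ct .
\end{cases}
\end{equation}
\end{theorem}

The rate is attained by resting for a time $\tau$ at one site of energy $Nx/\tau$. This mechanism and the exponent $2/3$ are familiar from random walks in random scenery on $\mathbb Z^d$, cf.~\cite{AC05}.

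Theorem~\ref{thm:ldp} corrects the principle stated in \cite[Sec.~1.2]{MW25}, whose rate function is the Legendre transform of \eqref{eq:MW}. As $\theta$ is not differentiable, the G\"artner--Ellis theorem gives the full upper bound but not the full lower bound. The Legendre transform is the convex hull of $J$, which is strictly smaller than $J$ for small $x\ne0$. This does not affect \eqref{eq:MW}.

\subsection{Trajectory phase transition for $p$-spin glasses}

The $p$-spin glass is the field $U(\bs)=N^{(1-p)/2}\sum_{i_1,\dots,i_p}g_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p}$ with independent standard Gaussian couplings. Its covariance is $NR(\bs,\bt)^p$. It was conjectured in \cite[Sec.~1.3]{MW25} that its SCGF tends to \eqref{eq:MW} as $N\to\infty$ and then $p\to\infty$, and the lower bound was proved there. We prove the conjecture and identify the first correction. Let $\Li(x)=\sum_{k\ge1}x^k/k^2$.

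\begin{theorem}\label{thm:p}
Let $U$ be the $p$-spin glass, $t,\lambda>0$ and $s\in\mathbb R$. Almost surely, both $\liminf_N\theta_N$ and $\limsup_N\theta_N$ are of the form
\begin{equation}\label{eq:p}
\max\left\{\Gamma+\frac{\lambda^2}{2p\Gamma},\ \ \frac{\prem(t\lambda)}t+\frac1p\Big(\frac{\Gamma^2}{2h}+\frac1t\Li\Big(\frac\Gamma h\Big)\Big)\right\}-1+o\Big(\frac1p\Big),\qquad p\to\infty,
\end{equation}
where the second entry is omitted if $h\le\Gamma$. For even $p$, the limit $\theta_p:=\lim_N\theta_N$ exists almost surely and is deterministic.
\end{theorem}

\begin{corollary}\label{cor:kink}
Let $t,\lambda,\eps>0$ and $\Gamma_c=e^{-s_c}:=\prem(t\lambda)/t$. For all large even $p$, the activity $-\partial_s\theta_p$ has a jump of size at least $\Gamma_c-\eps$ within distance $\eps$ of $s_c$.
\end{corollary}

Thus the first-order transition is already present at finite $p$. For the static pressure, the limit $p\to\infty$ is due to Kouraich, Manai and Warzel \cite{KMW25}. They list the $1/p$ corrections predicted in \cite{DT90} as an open problem. Theorem~\ref{thm:p} is the dynamical counterpart of these predictions. Its dilogarithm comes from the two free ends of the trajectory and has no static analogue. We do not prove that the limit in $N$ exists for fixed odd $p$, and we say nothing about the phase diagram for $p=2$.

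\medskip
Sections~\ref{sec:proof} and~\ref{sec:qrem} prove Theorems~\ref{thm:main} and~\ref{thm:dos} by operator methods. Sections~\ref{sec:trap} and~\ref{sec:p} prove the other results by estimates on trajectories. None of the proofs uses \eqref{eq:MW}.

\section{Proof of the main result}\label{sec:proof}

For all our fields, a union bound shows that
$$
\Omega_N:=\{\|U\|_\infty\le\beta_cN+\sqrt N\}
$$
fails with probability at most $2e^{-\beta_c\sqrt N}$. So almost surely it occurs for all large $N$. In this section and the next, $U$ is the REM and $V:=\lambda U$.

\subsection{Expansion in the deepest site}

For $\Lambda\subset\Q$, let $H_\Lambda$ be the restriction of $H$ to $\ell^2(\Lambda)$ and let $m_\Lambda(g):=\langle1_\Lambda,g(H_\Lambda)1_\Lambda\rangle$. We add the sites one at a time, in increasing order of their almost surely distinct energies. With
$$
\Lambda_\bs:=\{\bt:V(\bt)<V(\bs)\},\qquad\Delta_\bs(g):=m_{\Lambda_\bs\cup\{\bs\}}(g)-m_{\Lambda_\bs}(g),
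$$
telescoping gives, for any $a\in[-\infty,\infty)$,
\begin{equation}\label{eq:tel}
\fl{g(H)}=2^{-N}m_{\{V\le a\}}(g)+2^{-N}\sum_{V(\bs)>a}\Delta_\bs(g).
\end{equation}
For $g(z)=e^{tz}$, this sorts the trajectories by the deepest trap they visit, that is, by the largest value of $V$. The first term is covered by the following lemma.

\begin{lemma}\label{lem:shallow}
Let $0<\eps<\Gamma/2$. Almost surely,
$$
e^{t\lambda^2/\Gamma}-o(1)\le e^{-t\Gamma N}2^{-N}m_{\{V\le\eps N\}}(e^{t\,\cdot})\le e^{t\lambda^2/(\Gamma-2\eps)}+o(1).
$$
\end{lemma}

Each of the other terms is estimated on its own contour. Given $b>\Gamma$ and $M\ge1$, put $L=2\lambda+b+1$ and let $\mathcal D_\bs\subset\mathbb C$ be the union of the box and the thin strip
$$
[-LN,bN]+i[-LN,LN]\qquad\text{and}\qquad[bN,\max\{V(\bs),bN\}+M]+i[-M,M].
$$
Write $\|g\|_\bs:=\oint_{\partial\mathcal D_\bs}|g(z)|\,|dz|$. We call $\bs$ \emph{$r$-isolated} if $|V(\bt)|\le N/r$ whenever $1\le d(\bs,\bt)\le r$. For fixed $r\in\mathbb N$, this event is independent of $V(\bs)$ and fails with probability at most $e^{-c_rN}$ for large $N$.

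\begin{proposition}\label{prop:key}
For every $b>\Gamma$ there are constants $M,C,r_0$ such that the following holds almost surely for every $r\ge r_0$ and all sufficiently large $N$. Let $\bs\in\Q$ and let $g$ be holomorphic near $\mathcal D_\bs$.
\begin{enumerate}
\item The spectra of $H_{\Lambda_\bs}$ and $H_{\Lambda_\bs\cup\{\bs\}}$ lie in $\mathcal D_\bs$, and $|\Delta_\bs(g)|\le C\|g\|_\bs$.
\item If $\bs$ is $r$-isolated and $V(\bs)\ge bN$, then $|\Delta_\bs(g)-w_\bs\,g(E_\bs)|\le Cr^{-1}\|g\|_\bs$, where
$$
w_\bs:=\Big(\frac{V(\bs)}{V(\bs)-\Gamma N}\Big)^2,\qquad E_\bs:=V(\bs)+\frac{\Gamma^2N}{V(\bs)} .
$$
\end{enumerate}
\end{proposition}

Both statements are proved in Section~\ref{sec:qrem}. We first derive the two theorems from them.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Fix $0<\eps<\Gamma/2$. Choose $b>\Gamma$ with $t(b-\Gamma)<\eps^2/(4\lambda^2)$, and with $b<h$ in case $h>\Gamma$. We use \eqref{eq:tel} with $a=\eps N$ and $g(z)=e^{tz}$, for which
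$$
\|g\|_\bs\le C\big(Ne^{tbN}+e^{tV(\bs)}\big).
$$
By Markov's inequality and Borel--Cantelli, eventually at most $2^Ne^{-\eps^2N/(3\lambda^2)}$ sites have $|V|>\eps N$. Hence the terms $Ne^{tbN}$ contribute $o(e^{t\Gamma N})$ to \eqref{eq:tel}, and the last term there is $O(\Zcl(t\lambda))+o(e^{t\Gamma N})$. If $h\le\Gamma$, then $\prem(t\lambda)<t\Gamma$, and this is negligible.

Let now $h>\Gamma$. Call $\bs$ good if it is $r$-isolated and $|V(\bs)/N-h|\le1/r$. We claim that the other sites contribute $o(\Zcl(t\lambda))$ to $\Zcl(t\lambda)$. For the energy condition, this follows from \eqref{eq:prem} and Chebyshev's inequality, since $\prem$ is differentiable at $t\lambda$ with derivative $v$. For the isolation condition, note that
$$
\E\big[e^{t\lambda U(\bs)};\,U(\bs)\le\beta_cN+\sqrt N\big]\le e^{(t\lambda-v)(\beta_cN+\sqrt N)}\,\E e^{vU(\bs)}=e^{N\prem(t\lambda)+o(N)} .
$$
Requiring that $\bs$ is not $r$-isolated multiplies this by $e^{-c_rN}$. Markov's inequality, Borel--Cantelli and \eqref{eq:prem} give the claim.

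For large $r$, good sites have $V(\bs)\ge bN$ and $w_\bs e^{tE_\bs}=\big((\frac h{h-\Gamma})^2e^{t\Gamma^2/h}+O(1/r)\big)e^{tV(\bs)}$. We apply the second part of Proposition~\ref{prop:key} to the good sites and the first part to the rest. This gives
$$
2^{-N}\sum_{V(\bs)>\eps N}\Delta_\bs(g)=\Big[\Big(\frac h{h-\Gamma}\Big)^2e^{t\Gamma^2/h}+O(1/r)+o(1)\Big]\Zcl(t\lambda)+o(e^{t\Gamma N}).
$$
Add Lemma~\ref{lem:shallow}, and let $N\to\infty$, $r\to\infty$ and $\eps\to0$, in this order.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dos}}

\begin{proof}
Fix $b\in(\Gamma,\lambda\delta)$. For $\delta>\beta_c$, the claim follows from $\Omega_N$ and the first part of Proposition~\ref{prop:key} at the maximizer of $V$.

Let $\delta<\beta_c$. Put $E_0=\lambda\delta N$, $\alpha=\delta/\lambda$ and $\pi_N=\PP(V(\bs)>E_0)\sim e^{-N\delta^2/2}/(\delta\sqrt{2\pi N})$. As test functions we take powers of the logistic function:
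$$
g_k(z):=y(z-E_0)^k,\qquad y(x):=(1+e^{-x/M})^{-1},\qquad k\ge k_0 .
$$
Here $k_0$ is so large that $k_0/M>\alpha$ and $k_0(\lambda\delta-b)/M>\ln2$. The poles of $g_k$ lie on $\operatorname{Re}z=E_0$ and have $|\operatorname{Im}z|\ge\pi M$, so they avoid $\mathcal D_\bs$. For $|\operatorname{Im}x|\le M$, the number $e^{-x/M}$ has positive real part, so $|y(x)|\le\min\{1,e^{\operatorname{Re}x/M}\}$. On the box, $|y(z-E_0)|\le2e^{(bN-E_0)/M}$. Therefore
\begin{equation}\label{eq:gk}
\|g_k\|_\bs\le C_k\big(F_k(V(\bs)-E_0)+N2^{-N}\big),\qquad F_k(x):=\begin{cases}e^{kx/M},&x\le0,\\1+x,&x>0,\end{cases}
\end{equation}
and $N2^{-N}=o(\pi_N)$.

The density of $V(\bs)-E_0$ is $(1+o(1))\pi_N\alpha e^{-\alpha x-x^2/(2\lambda^2N)}$, uniformly in $x$. For a fixed function $f$ with $|f|\le CF_k$, we thus have almost surely
\begin{equation}\label{eq:lln}
\frac1{2^N\pi_N}\sum_\bs f(V(\bs)-E_0)\longrightarrow\int f(x)\,\alpha e^{-\alpha x}dx .
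\end{equation}
Indeed, the means converge by dominated convergence, and the variances are $O(1/(2^N\pi_N))$, which is summable. The sites that are not $r$-isolated or have $|V-E_0|>\sqrt N$ contribute $O(e^{-c\sqrt N})$ to the mean. So almost surely they contribute $o(1)$ to \eqref{eq:lln}.

On the remaining sites, $w_\bs\to w:=(\lambda\delta/(\lambda\delta-\Gamma))^2$ and $E_\bs-V(\bs)\to\Gamma^2/(\lambda\delta)$ uniformly. Moreover, $\ln y$ is Lipschitz on $\mathbb R$. We combine \eqref{eq:tel} for $a=-\infty$ with Proposition~\ref{prop:key}, \eqref{eq:gk} and \eqref{eq:lln}, and let $r\to\infty$ after $N\to\infty$. For all $k\ge k_0$, this gives
$$
\frac{\fl{g_k(H)}}{\pi_N}\longrightarrow w\int y\Big(x+\frac{\Gamma^2}{\lambda\delta}\Big)^k\alpha e^{-\alpha x}dx=we^{\Gamma^2/\lambda^2}\int y(x)^k\,\alpha e^{-\alpha x}dx .
$$
Weight the spectral measure of $H$ in the flat state by $g_{k_0}/\pi_N$, and push it forward under $E\mapsto y(E-E_0)$. The result is a measure on $[0,1]$ all of whose moments converge. It therefore converges weakly, and the limit has no atoms. Integrating the bounded function $y^{-k_0}1[y>1/2]$ gives \eqref{eq:dos}.
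\end{proof}

\section{Properties of the QREM}\label{sec:qrem}

\subsection{The resolvent at complex energies}

Schur complements and $\ell^1$-bounds on the resolvent at real energies are the tools of \cite{MW25}. The new point is that such bounds persist at a distance of order one from the spectrum.

We use that large energies are sparse. For each $\eps>0$ there is $k_\eps$ such that almost surely, for large $N$,
\begin{equation}\label{eq:sparse}
\text{every site has at most $k_\eps$ neighbors with $|V|>\eps N$.}
\end{equation}
Indeed, this fails with probability at most $2^N(2Ne^{-\eps^2N/(2\lambda^2)})^{k_\eps}$, which is summable for large $k_\eps$.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $\eps=(b-\Gamma)/2$ and fix $q$ with $\Gamma/(b-\eps)<q<1$. Choose $M\ge1+\Gamma/(1-q)$ so large that $\Gamma/(b-\eps)+\Gamma k_\eps/M\le q$. Assume \eqref{eq:sparse} and $\|V\|_\infty\le2\lambda N$.

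Call $z\in\mathbb C$ admissible for $\Lambda$ if $|z|\ge bN$ and $|z-V(\bt)|\ge M$ for all $\bt\in\Lambda$. For such $z$, let $D=1_\Lambda(z-V)^{-1}$ and $B=\Gamma TD$. Treating the exceptional neighbors in \eqref{eq:sparse} separately, we get
$$
\|B\|_{\ell^\infty\to\ell^\infty}\le\frac{\Gamma N}{(b-\eps)N}+\frac{\Gamma k_\eps}M\le q .
$$
Hence $G_\Lambda(z):=(z-H_\Lambda)^{-1}$ exists and, extended by zero, equals $D\sum_{n\ge0}B^n$. All points of $\partial\mathcal D_\bs$ and of $\mathbb R\setminus\mathcal D_\bs$ are admissible for $\Lambda_\bs$ and for $\Lambda_\bs\cup\{\bs\}$. This proves the claim on the spectra.

Now take $\Lambda=\Lambda_\bs$. The Schur complement formula and Cauchy's formula give
\begin{equation}\label{eq:schur}
\Delta_\bs(g)=\frac1{2\pi i}\oint_{\partial\mathcal D_\bs}\frac{g(z)\,\varphi(z)^2}{z-V(\bs)-\Sigma(z)}\,dz,
\end{equation}
where
$$
\varphi=1+\Gamma(TG_\Lambda1)(\bs)=\sum_{n\ge0}(B^n1)(\bs),\qquad\Sigma=\Gamma^2(TG_\Lambda T\delta_\bs)(\bs)=\Gamma\sum_{n\ge1}(B^nT\delta_\bs)(\bs).
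$$
Since $\|T\delta_\bs\|_\infty=1$, we have $|\varphi|\le1/(1-q)$ and $|\Sigma|\le\Gamma/(1-q)\le M-1$. So the denominator in \eqref{eq:schur} has modulus at least one, and the first part follows.

For the second part, let $r\ge1/\eps$ and $N\ge r^4$. If $(X_j)$ is the discrete-time simple random walk started at $\bs$, then
$$
(B^nf)(\bs)=E\Big[f(X_n)\prod_{j=1}^n\frac{\Gamma N\,1_\Lambda(X_j)}{z-V(X_j)}\Big].
$$
Let $n\le r$. Every site other than $\bs$ that the walk can reach lies in $\Lambda$ and has $|V|\le N/r$. So all factors have modulus at most $q$. With probability at least $1-r^2/N$, the walk flips $n$ different spins. In that case the product is $(\Gamma N/z)^n+O(nq^n/r)$, and $(T\delta_\bs)(X_n)=1[n=1]$. The terms with $n>r$ add up to $O(q^r)$. Thus, uniformly on $\partial\mathcal D_\bs$,
$$
\varphi(z)=\frac z{z-\Gamma N}+O(1/r),\qquad\Sigma(z)=\frac{\Gamma^2N}z+O(1/r).
$$
Note that $|z-E_\bs|\ge1$ on the contour. If $|z-V(\bs)|\le\sqrt N$, it follows that
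$$
\frac{\varphi(z)^2}{z-V(\bs)-\Sigma(z)}-\frac{w_\bs}{z-E_\bs}=O(1/r).
$$
If $|z-V(\bs)|>\sqrt N$, both fractions are $O(N^{-1/2})$, so the same bound holds. Since $E_\bs$ lies inside the contour, \eqref{eq:schur} gives the claim.
\end{proof}

\subsection{The truncated Hamiltonian}

The next proof adapts an idea from the analysis of the paramagnetic regime in \cite{MW23}: the potential almost vanishes on the top eigenspaces of $T$. We use the matrix Hoeffding inequality \cite[Thm.~1.3]{Tro12}. If $X_j$ are independent, centered, self-adjoint $n\times n$ matrices with $X_j^2\le A_j^2$ for deterministic $A_j$, then $\PP(\|\sum X_j\|\ge x)\le2n\exp(-x^2/(8\|\sum A_j^2\|))$.

\begin{proof}[Proof of Lemma~\ref{lem:shallow}]
Let $\Lambda=\{V\le\eps N\}$, $\tilde V=V1[|V|\le\eps N]$ and $\tilde H=\Gamma T+\tilde V$. The values of $\tilde V$ are independent and symmetric, with $\E\tilde V^2=\lambda^2N+o(1)$. The diagonal entries of the projection $\Pi=1[\Gamma T>\eps N]$ all equal $2^{-N}\operatorname{Tr}\Pi\le e^{-\eps^2N/(2\Gamma^2)}$. Apply the above inequality to $X_\bs=F(\bs)\Pi|\bs\rangle\langle\bs|\Pi$ with $F=\tilde V$ and with $F=\tilde V^2-\E\tilde V^2$. In both cases $\|\sum A_\bs^2\|$ is exponentially small, so $\|\Pi F\Pi\|\to0$ almost surely. For a unit vector $\psi$ and $x=\|(1-\Pi)\psi\|$, we obtain
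$$
\langle\psi,(\tilde H-\Gamma N)\psi\rangle\le o(1)+2x\sqrt{\lambda^2N+o(1)}-(\Gamma-2\eps)Nx^2\le\frac{\lambda^2}{\Gamma-2\eps}+o(1).
$$
As $V\le\tilde V$ on $\Lambda$, the spectrum of $H_\Lambda-\Gamma N$ obeys the same bound. This gives the upper estimate.

For the lower estimate, let $\phi=(1+\tilde V/(\Gamma N))|-\rangle$. Denoting averages over $\Q$ by a bar,
$$
\langle\phi,(\tilde H-\Gamma N)\phi\rangle=\overline{\tilde V}+\frac{\overline{\tilde V^2}}{\Gamma N}+\frac{\overline{\tilde V^3}}{(\Gamma N)^2}+\frac{\overline{\tilde V\,T\tilde V}}{\Gamma N^2}.
$$
Each term has exponentially small variance, and only the second has nonzero mean. So the sum tends to $\lambda^2/\Gamma$ almost surely, and similarly $\|\phi-|-\rangle\|\to0$.

The vector $\psi=1[|V|\le\eps N]\phi\in\ell^2(\Lambda)$ is exponentially close to $\phi$. Hence $\|\psi\|\to1$ and $\langle\psi,(H_\Lambda-\Gamma N)\psi\rangle\to\lambda^2/\Gamma$. Jensen's inequality gives $\|e^{t(H_\Lambda-\Gamma N)/2}\psi\|^2\ge e^{t\lambda^2/\Gamma}-o(1)$. By the first step, this operator is bounded uniformly in $N$. We may therefore replace $\psi$ by $1_\Lambda|-\rangle$.
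\end{proof}

\section{Trapped trajectories}\label{sec:trap}

The upper bounds in this section only use that $U$ is centered Gaussian with variance $N$ and $|\E U(\bs)U(\bt)|\le N|R(\bs,\bt)|^p$. The REM has this property for every $p$.

Let $\nu_\Gamma:=e^{tN}\Gamma^{K_t}P_t$. This is $e^{t\Gamma N}$ times the law $P_t^\Gamma$ of the walk with flip rate $\Gamma$. For a set $\mathcal E$ of trajectories that does not depend on the disorder, put
$$
\mathcal Z(\mathcal E):=\int_{\mathcal E}e^{\lambda U_t}d\nu_\Gamma,\qquad\mathcal F(\mathcal E):=\limsup_{N\to\infty}\frac1N\ln\E\big[1_{\Omega_N}\mathcal Z(\mathcal E)\big].
$$
The set of all trajectories has $\mathcal Z=\fl{e^{tH}}$. By Markov's inequality and Borel--Cantelli, $\limsup_NN^{-1}\ln\mathcal Z(\mathcal E)\le\mathcal F(\mathcal E)$ almost surely. We write $R(u,u')=R(\bw(u),\bw(u'))$, and $\gamma$ denotes the binary entropy.

\subsection{The cost of being trapped}

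We use the pseudometric $\rho=1-|R|$ on $\Q$. Fix $n\ge2$ and put $\eps=n^{-3}$. A site $\bs$ is \emph{heavy} for $\bw$ if $\bw$ spends time at least $t/n$ in $\{\rho(\bs,\cdot)\le\eps\}$. Let $A=A_n[\bw]\subset[0,t]$ be the set of times spent at heavy sites. For $p\ge n^4$ and $u\notin A$,
\begin{equation}\label{eq:light}
\int_0^t|R(u,u')|^pdu'\le t/n+t(1-\eps)^p\le2t/n .
\end{equation}
Below, $o_n(1)$ tends to zero as $n\to\infty$ and depends only on $n,t,\lambda,\Gamma$.

\begin{proposition}\label{prop:trap}
Let $\lambda\in\mathbb R$, $\Gamma>0$, $0\le a\le a'\le t$ and $p\ge n^4$. Then
$$
\mathcal F(a\le|A_n|\le a')\le\prem(|\lambda|a')+\Gamma(t-a)+o_n(1).
$$
\end{proposition}

\begin{proof}
\emph{Step 1: the energy.} By symmetry, let $\lambda\ge0$. Fix $\bw$, and put $\tau=|A|$ and $v_\tau=\min\{\lambda\tau,\beta_c\}$. On $\Omega_N$,
$$
\lambda U_t\le(\lambda\tau-v_\tau)(\beta_cN+\sqrt N)+\frac{v_\tau}\tau\int_AU(\bw(u))\,du+\lambda\int_{A^c}U(\bw(u))\,du,
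$$
where the middle term is absent if $\tau=0$. By \eqref{eq:light}, the last two terms form a centered Gaussian with standard deviation at most $\sqrt N(v_\tau+\lambda t\sqrt{2/n})$. Hence, uniformly in $\bw$,
$$
\E[1_{\Omega_N}e^{\lambda U_t}]\le\exp\big(N[\prem(\lambda\tau)+o_n(1)]+o(N)\big).
$$

\emph{Step 2: the weight.} It remains to show
\begin{equation}\label{eq:weight}
\limsup_{N\to\infty}N^{-1}\ln\nu_\Gamma(|A_n|\ge a)\le\Gamma(t-a)+o_n(1).
\end{equation}
Divide $[0,t]$ into $n$ equal blocks, and each block into $N$ equal cells. The number of jumps in a cell is Poisson with bounded mean under $P^\Gamma_t$. So, up to a superexponentially small weight, every cell has at most $\eps N/2$ jumps. Two positions in the same cell are then at $\rho$-distance at most $\eps$.

A maximal family of heavy sites with mutual $\rho$-distances larger than $2\eps$ has at most $n$ members, since their $\eps$-balls are disjoint. So the heavy sites are covered by at most $n$ sets of $\rho$-diameter at most $4\eps$. We now use a last-exit construction; a spatial one appears in \cite{KMW25}. In each block, take the first cell that meets $A$. In this cell $\bw$ visits one of the covering sets. Form the interval from this cell to the last cell of the block in which $\bw$ visits that set, and repeat with the later cells. Each set is used at most once per block.

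We obtain at most $n^2$ non-overlapping intervals that cover $A$. Each has length $\ell\le t/n$, and the positions at its two ends are at $\rho$-distance at most $6\eps$. There are only polynomially many such families of intervals.

Under $\nu_\Gamma$, the jumps in disjoint time intervals factorize. An unconstrained interval of length $\ell$ has weight $e^{\Gamma\ell N}$. Prescribing which spins differ at its two ends leaves a weight of at most $\cosh(\Gamma\ell)^N\le e^{N\Gamma^2\ell^2/2}$. At most $2e^{N\gamma(3\eps)}$ prescriptions are compatible with $\rho\le6\eps$. The left side of \eqref{eq:weight} is therefore at most $\Gamma(t-a)+\Gamma^2t^2/(2n)+n^2\gamma(3n^{-3})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ldp}}

\begin{proof}
Let $I^\tau(x,k)$ be the expression in braces in \eqref{eq:rate}, set to $\infty$ for $|x|>\beta_c\tau$. Then
\begin{equation}\label{eq:dual}
I^\tau(x,k)=\sup_{\lambda\in\mathbb R,\,\Gamma>0}\big\{\lambda x+k\ln\Gamma+t-\prem(|\lambda|\tau)-\Gamma(t-\tau)\big\}.
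\end{equation}
This is jointly lower semicontinuous in $(\tau,x,k)$, so $I=\min_{\tau\in[0,t]}I^\tau$ is lower semicontinuous. Its level sets are bounded. Exponential tightness holds since $|U_t|\le2tN$ on $\Omega_N$ and $K_t$ is Poisson with mean $tN$. It thus suffices to prove local bounds.

\emph{Upper bound.} We work on the event where the almost sure consequence of Proposition~\ref{prop:trap} holds for all $n$ and all rational $\lambda,\Gamma,a/t,a'/t$. Let $I_0<I(x,k)$. By \eqref{eq:dual} and compactness, $[0,t]$ is covered by finitely many such intervals $[a,a']$, each with rational $\lambda,\Gamma$ satisfying
$$
\lambda x+k\ln\Gamma+t-\prem(|\lambda|a')-\Gamma(t-a)>I_0 .
$$
Take $n$ large, and apply the exponential Chebyshev inequality on each event $\{a\le|A_n|\le a'\}$. It shows that a small neighborhood of $(x,k)$ has probability at most $e^{-NI_0}$ for large $N$.

\emph{Lower bound.} By approximation, it suffices to obtain the rate $I^\tau(x,k)$ for $x=\delta\tau$ and $k=\Gamma(t-\tau)$, where $0\le\tau<t$, $|\delta|<\beta_c$, $\Gamma>0$, and $\delta=0$ if $\tau=0$. By the second moment method, almost surely a fraction at least $e^{-N\delta^2/2-o(N)}$ of the sites has $U/N$ in any fixed neighborhood of $\delta$. Let the walk start at such a site and rest there until time $\tau$, which has probability $e^{-N\tau}$.

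For the remaining time, change to the flip rate $\Gamma$. Apply \eqref{eq:sparse} with $V=U$ to the last jump. For any starting site, the mean of $|U|/N$ after a further time $u$ is then at most $\eps+2k_\eps/N+2e^{-\Gamma Nu}$. So with probability tending to one, this part of the trajectory collects energy $o(N)$ and makes $kN+o(N)$ jumps. On this event, the original law has density $\exp(-N[t-\tau-k+k\ln\Gamma]+o(N))$ with respect to the new one. The three costs add up to $I^\tau(x,k)$.

Finally, minimizing over $k$ gives $J(x)=\min\{x^2/(2\tau^2)+\tau:|x|/\beta_c\le\tau\le t\}$. The unconstrained minimizer is $\tau=|x|^{2/3}$, and \eqref{eq:J} follows.
\end{proof}

\subsection{Active and inactive trajectories}

From now on $\lambda>0$. Let $S[\bw]:=\int_0^t\!\int_0^t|R(u,u')|^p\,du\,du'$, so that $\operatorname{Var}U_t\le NS$. On $\Omega_N$ we have $\lambda U_t\le(t\lambda-v)(\beta_cN+\sqrt N)+vU_t/t$, and hence
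\begin{equation}\label{eq:S}
\E[1_{\Omega_N}e^{\lambda U_t}]\le\exp\Big(N\Big[\prem(t\lambda)-\frac{v^2}2\Big(1-\frac S{t^2}\Big)\Big]+o(N)\Big).
\end{equation}
For $\kappa>0$, define the active and the inactive trajectories by
$$
\mathcal A_\kappa:=\{S\le\kappa,\ |K_t/N-t\Gamma|\le\kappa\},\qquad\mathcal I_\kappa:=\{S\ge(1-\kappa)t^2,\ K_t\le\kappa N\}.
$$

\begin{lemma}\label{lem:dich}
For each $\kappa>0$ there is $c>0$ such that, for all large $p$,
$$
\mathcal F\big((\mathcal A_\kappa\cup\mathcal I_\kappa)^c\big)\le\Phi-c,\qquad\Phi:=\max\{t\Gamma,\prem(t\lambda)\}.
$$
\end{lemma}

\begin{proof}
We choose $y>0$ small, then $a>0$ small, and then $n$ large. There are three cases.

If $|A_n|\le a$, then $S\le ta+2t^2/n\le\kappa$ by \eqref{eq:light}. We use Chebyshev's inequality and Proposition~\ref{prop:trap} with $\Gamma e^{\pm y}$. The trajectories with $\pm(K_t/N-t\Gamma)>\kappa$ then have
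$$
\mathcal F\le\prem(\lambda a)+t\Gamma(e^{\pm y}\mp y)-y\kappa+o_n(1)<t\Gamma .
$$

Next, let $|A_n|\ge t-a$. The same argument with $e\Gamma$ shows that the trajectories with $K_t>\kappa N$ have $\mathcal F\le\prem(t\lambda)+e\Gamma a-\kappa+o_n(1)$. By \eqref{eq:S} and \eqref{eq:weight}, those with $S<(1-\kappa)t^2$ have $\mathcal F\le\prem(t\lambda)-v^2\kappa/2+\Gamma a+o_n(1)$. Both bounds are smaller than $\prem(t\lambda)$.

Finally, $\prem(\beta)/\beta$ is strictly increasing, so $\prem(\lambda\tau)+\Gamma(t-\tau)<\Phi$ for $\tau\in[a,t-a]$. Cover this range by finitely many short intervals and apply Proposition~\ref{prop:trap} to each.
\end{proof}

\section{The $1/p$ expansion}\label{sec:p}

In this section $U$ is the $p$-spin glass. We write
$$
W(x):=1-e^{-2px}\ge\tfrac12\min\{px,1\},\qquad x\ge0 .
$$
The substitution $y=W(x)$ and termwise integration give, for $h_0>\Gamma$,
\begin{equation}\label{eq:Li}
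\int_0^\infty\ln_+\frac\Gamma{h_0W(x)}\,dx=\frac1{2p}\int_0^{\Gamma/h_0}\ln\Big(\frac{\Gamma}{h_0y}\Big)\frac{dy}{1-y}=\frac1{2p}\Li\Big(\frac\Gamma{h_0}\Big).
\end{equation}
Under $\nu_\Gamma$, the sets of jump times of the $N$ spins follow a product measure. Its factor $\nu^{(1)}$ has density $\Gamma^k$ on ordered $k$-tuples of times, and unit mass at the empty set.

\subsection{Lower bounds}

Decompose $U=\sum_{j\le p}U^{(j)}$ into multilinear parts of degree $j$. The parts with $j<p$ come from repeated indices and have variance at most $p^2$ at each site. By a union bound, almost surely
\begin{equation}\label{eq:deg}
\|U^{(j)}\|_\infty=O(\sqrt N),\qquad j<p .
\end{equation}
We also use Lemma~\ref{lem:cl} of the Appendix on the classical pressure.

\begin{lemma}\label{lem:lowA}
Almost surely, $\liminf_NN^{-1}\ln\fl{e^{tH}}\ge t\Gamma+\frac{t\lambda^2}{2p\Gamma}-O(p^{-2})$.
\end{lemma}

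\begin{proof}
Let $\beta=\lambda/(p\Gamma)$ and $f^2=e^{\beta U}/\Zcl(\beta)$ with $f>0$. Consider the chain with jump rates $\Gamma f(\bt)/f(\bs)$ between neighbors, started in its stationary law $2^{-N}f^2$. With respect to this chain, $e^{\lambda U_t}\nu_\Gamma$ has density $[f(\bw(0))f(\bw(t))]^{-1}\exp\int_0^t(Hf/f)(\bw(u))\,du$. Jensen's inequality gives
$$
\ln\fl{e^{tH}}\ge t\,\overline{f\,Hf}-\overline{f^2\ln f^2},
$$
where the bar is again the average over $\Q$. For large $p$, the classical pressure equals $\beta^2/2$ in a neighborhood of our $\beta$. By convexity, $\overline{f^2U}=(\beta+o(1))N$ and $\overline{f^2\ln f^2}=(\beta^2/2+o(1))N$.

We apply $(\sqrt x-\sqrt y)^2\le\frac14(x-y)(\ln x-\ln y)$ to each edge. Since $(N-T)U=2pU+O(\sqrt N)$ by \eqref{eq:deg}, we find
$$
\overline{f\,(N-T)f}\le\tfrac14\,\overline{f^2\,(N-T)\ln f^2}=\big(p\beta^2/2+o(1)\big)N .
$$
The lower limit is thus at least $t(\Gamma-\Gamma p\beta^2/2+\lambda\beta)-\beta^2/2$, which is the claim.
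\end{proof}

\begin{lemma}\label{lem:lowI}
If $h>\Gamma$, then almost surely
$$
\liminf_{N\to\infty}\frac1N\ln\fl{e^{tH}}\ge\prem(t\lambda)+\frac1p\Big(\frac{t\Gamma^2}{2h}+\Li\Big(\frac\Gamma h\Big)\Big)-o\Big(\frac1p\Big).
$$
\end{lemma}

\begin{proof}
Let $\mu$ be a probability measure on sets of jump times in $[0,t/2]$. Let $m(u)$ be the probability of an odd number of jumps up to time $u$, and put
$$
\mathsf s=-\int\ln\frac{d\mu}{d\nu^{(1)}}\,d\mu,\qquad D=\int_0^{t/2}\big[1-(1-2m(u))^p\big]du .
$$
Start at $\bs$ and let the spins jump independently according to $\mu$. By \eqref{eq:deg}, the mean of $U(\bw(u))$ is $(1-2m(u))^pU(\bs)+O(\sqrt N)$. We apply Jensen's inequality to each factor in $\fl{e^{tH}}=2^{-N}\sum_\bs(e^{tH/2}1)(\bs)^2$ and obtain
$$
\fl{e^{tH}}\ge\Zcl(t\lambda-2\lambda D)\,e^{2N\mathsf s-O(\sqrt N)} .
$$
We will have $D=O(1/p)$. By Lemma~\ref{lem:cl} and the convexity of $\prem$, the lower limit is then at least $\prem(t\lambda)+2(\mathsf s-hD)-o(1/p)$.

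Put $e_p=\Gamma^2/(2ph)$, and define $m_*=O(1/p)$ by $hW(m_*)=\Gamma$. The measure $\mu$ has three parts.
\begin{enumerate}
\item Two jumps at $u<u'$, with density $\Gamma^2e^{-2ph(u'-u)}$. The mass of this part and its contribution to $\mathsf s$ both equal $te_p/2+O(p^{-2})$. It adds at most $\Gamma^2/(2ph)^2$ to $m(u)$, and hence at most $te_p/2$ to $hD$.
\item One jump at $u$, with density $\dot m_1(u)$. Here $m_1$ solves $\dot m_1=hW(m_1)+1/p$ backwards from $m_1(t/2)=m_*$ until it reaches zero, and vanishes at earlier times. This takes a time $O(p^{-1}\ln p)$. The mass is $m_*$. By \eqref{eq:Li} and dominated convergence, the contribution to $\mathsf s$ is
$$
\int_0^{m_*}\ln\frac\Gamma{hW(x)+1/p}\,dx=\frac{\Li(\Gamma/h)+o(1)}{2p}.
$$
As $1-(1-2m_1)^p=W(m_1)+O(1/p)$ and $hW(m_1)\le\dot m_1$, this part adds at most $m_*+o(1/p)$ to $hD$.
\item No jump, with the remaining mass $\mu_0$. This adds $-\mu_0\ln\mu_0=te_p/2+m_*+O(p^{-2})$ to $\mathsf s$.
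\end{enumerate}
Altogether, $2(\mathsf s-hD)\ge te_p+\Li(\Gamma/h)/p-o(1/p)$.
\end{proof}

\subsection{Upper bound for active trajectories}

\begin{lemma}\label{lem:upA}
Let $0<\Gamma'<\Gamma$. For all small $\kappa$ and all $p$, one has $\mathcal F(\mathcal A_\kappa)\le t\Gamma+\frac{t\lambda^2}{2p\Gamma'}$.
\end{lemma}

\begin{proof}
Call an interval $[u,u']$ slow if $|R(u,u')|>e^{-2\Gamma'(u'-u)}$. Under $P_t^\Gamma$, the number of spins that differ at its ends is binomial with parameter $(1-e^{-2\Gamma(u'-u)})/2$. By Chernoff's bound, the interval is slow with probability at most $2e^{-cN(u'-u)}$, where $c=c(t,\Gamma,\Gamma')>0$. Indeed, the relevant relative entropy divided by $u'-u$ is continuous and positive. It tends to $\Gamma'\ln(\Gamma'/\Gamma)-\Gamma'+\Gamma>0$ as $u'-u\to0$.

Fix a grid of mesh $t/M$. Let $\ell[\bw]$ be the largest total length of a family of non-overlapping slow intervals with ends on the grid. By independence, $\int e^{cN\ell}dP_t^\Gamma\le C_M$ for all $N$. A minimal cover of the union of all slow grid intervals splits into two non-overlapping families. So this union has length at most $2\ell$ and contains at most $4\ell M/t$ grid points.

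Replacing $S$ by its Riemann sum on the grid changes it by at most $4pt^2K_t/(NM)$. In this sum, the slow pairs contribute at most $16\ell^2$ and the diagonal contributes $t^2/M$. The other pairs contribute at most $t\int_{\mathbb R}e^{-2p\Gamma'|u|}du=t/(p\Gamma')$. On $\mathcal A_\kappa$ we therefore have
$$
S\le\frac t{p\Gamma'}+O(p/M)+\min\{16\ell^2,\kappa\}\le\frac t{p\Gamma'}+O(p/M)+4\sqrt\kappa\,\ell .
$$
Now use $\E e^{\lambda U_t}\le e^{\lambda^2NS/2}$, take $2\lambda^2\sqrt\kappa\le c$, and let $M\to\infty$ after $N\to\infty$.
\end{proof}

\subsection{Upper bound for inactive trajectories}

We first treat a deterministic potential well.

\begin{lemma}\label{lem:well}
Let $\Gamma<h_0<h_1$ and $\bs_0\in\Q$, and put $\mathcal H=\Gamma T-h_1NW(d(\cdot,\bs_0)/N)$. For all large $p$, uniformly in $u\in[0,t]$,
$$
(e^{u\mathcal H}1)(\bs_0)\le\exp\Big(\frac N{2p}\Big[\frac{u\Gamma^2}{h_0}+\Li\Big(\frac\Gamma{h_0}\Big)\Big]+o(N)\Big).
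$$
\end{lemma}

\begin{proof}
Put $e_p=\Gamma^2/(2ph_0)<\Gamma$ and $a(x)=\min\{\Gamma,\max\{h_0W(x),e_p\}\}$. Define a function $f\ge1$ of the distance $j$ to $\bs_0$ by $f(N)=1$ and $f(j+1)/f(j)=a(j/N)/\Gamma$. At $j=xN$, uniformly as $N\to\infty$,
$$
\frac{\mathcal Hf}{Nf}=(1-x)a(x)+\frac{\Gamma^2x}{a(x)}-h_1W(x)+o(1).
$$
If $h_0W(x)\ge\Gamma$, this is at most $o(1)$. Otherwise $a=\max\{h_0W,e_p\}$ and $2px\le W+CW^2$, with $C$ depending only on $\Gamma/h_0$. Since $\Gamma^2x=2px\,e_ph_0$, we then have
$$
a+\frac{\Gamma^2x}a\le a+\frac{e_ph_0W}a+Ce_pW=e_p+(h_0+Ce_p)W\le e_p+h_1W
$$
for large $p$. So $\mathcal Hf\le N(e_p+o(1))f$. As the semigroup preserves positivity, $e^{u\mathcal H}1\le e^{uN(e_p+o(1))}f$. Finally, $N^{-1}\ln f(0)$ converges to $\int_0^1\ln(\Gamma/a(x))\,dx$, which is bounded by \eqref{eq:Li}.
\end{proof}

\begin{lemma}\label{lem:upI}
Let $\Gamma<h_0<h$. For all small $\kappa$, as $p\to\infty$,
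$$
\mathcal F(\mathcal I_\kappa)\le\prem(t\lambda)+\frac1p\Big(\frac{t\Gamma^2}{2h_0}+\Li\Big(\frac\Gamma{h_0}\Big)\Big)+O(p^{-2}).
$$
\end{lemma}

\begin{proof}
Write $\kappa=\eta^2\le1/4$. On $\mathcal I_\kappa$, all overlaps $R(u,u')$ are at least $1/2$.

\emph{Step 1: choice of a center.} Call $u_0\in[t/4,3t/4]$ an anchor of $\bw$ if $\int_0^t(1-R(u_0,u)^p)du\le4\eta^2t$. By Markov's inequality, the anchors of any $\bw\in\mathcal I_\kappa$ have measure at least $t/4$. It therefore suffices to bound, uniformly in $u_0$, the contribution of those $\bw\in\mathcal I_\kappa$ with a given anchor $u_0$.

Put $\xi_i(u)=\omega_i(u)\omega_i(u_0)$, and let $\hat m(u)\le1/4$ be the fraction of spins with $\xi_i(u)=-1$. Then $\int W(\hat m)\,du\le4\eta^2t$. Call spin $i$ \emph{long} if $\xi_i=-1$ for a total time exceeding $\eta$, and \emph{short} otherwise. Let $\varrho$ be the fraction of long spins. For small $\eta$, the set $\{\hat m>1/p\}$ has measure at most $8\eta^2t\le\eta/2$. The integral of $p\hat m$ over its complement is at most $8\eta^2t$. Hence
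$$
p\varrho\le16t\eta .
$$
Let $m(u)\le\hat m(u)$ be the fraction of spins that are short and have $\xi_i(u)=-1$. Put $D=\int W(m)\,du\le4\eta^2t$.

\emph{Step 2: the Gaussian average.} Let $\bar\bw$ be obtained from $\bw$ by freezing the short spins at their values at time $u_0$. On $\Omega_N$,
$$
\lambda U_t[\bw]\le(t\lambda-v)(\beta_cN+\sqrt N)+X,\qquad X:=\frac vtU_t[\bar\bw]+\lambda\big(U_t[\bw]-U_t[\bar\bw]\big).
$$
Let $\langle\cdot\rangle$ be the average over independent uniform indices $i_1,\dots,i_p$. Let $\bar\chi(u)$ and $\chi(u)$ be the products of the $\xi_{i_j}(u)$ over the long and the short indices, respectively. Put $Y=\int(1-\chi)\,du\ge0$, and let $\mathcal L$ be the event that some index is long. Off $\mathcal L$ we have $\bar\chi=1$. The form of the covariance thus gives
\begin{align*}
\frac{\operatorname{Var}X}N&=\Big\langle\Big(\frac vt\int\bar\chi\,du-\lambda\int\bar\chi(1-\chi)\,du\Big)^2\Big\rangle\\
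&\le\frac{v^2}{t^2}\Big\langle\Big(\int\bar\chi\,du\Big)^2\Big\rangle-2h\langle Y\rangle+4h\langle Y1_{\mathcal L}\rangle+\lambda^2\langle Y^2\rangle .
\end{align*}
We bound the four terms in turn.

Let $x_i\le t/2$ be the smaller of the times that $\xi_i$ spends at $+1$ and at $-1$. Then $(\int\xi_i\,du)^2\le t^2-2tx_i$. We use this on the event that exactly one index is long. Since $(1-\varrho)^{p-1}\ge1/2$ for small $\eta$,
$$
\Big\langle\Big(\int\bar\chi\,du\Big)^2\Big\rangle\le t^2-\frac{tp}N\sum_{i\text{ long}}x_i .
$$
Next, $\langle Y\rangle=\int(1-(1-2m)^p)\,du\ge D$.

For the last two terms, let $B=\{m>1/p\}$, so that $|B|\le2D$. For short $i$, let $y_i\le\eta$ be the time outside $B$ at which $\xi_i=-1$. For long $i$, put $y_i=0$. Then $p\langle y_{i_1}\rangle=\int_{B^c}pm\,du\le2D$ and $Y\le2|B|+2\sum_jy_{i_j}$. It follows that
$$
\langle Y^2\rangle\le8|B|^2+8(2\eta D+4D^2)=O(\eta D),\qquad\langle Y1_{\mathcal L}\rangle\le(2|B|+4D)\,p\varrho=O(\eta D).
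$$
In the second bound we used that $y_{i_j}\ne0$ forces the long index to be a different one.

Put $c=v^2/(2t)$ and $h_1=h-C\eta$, with $\eta$ so small that $h_1>h_0$. We have shown
\begin{equation}\label{eq:eff}
\E[1_{\Omega_N}e^{\lambda U_t}]\le e^{N\prem(t\lambda)+o(N)}\exp\Big(-h_1N\int_0^tW(m(u))\,du-cp\sum_{i\text{ long}}x_i\Big).
\end{equation}

\emph{Step 3: integration over the jumps.} We integrate \eqref{eq:eff} against $\nu_\Gamma$ and drop all constraints. For a long spin, $x_i\ge\min\{\eta,\ell_-+\ell_+\}$. Here $\ell_\pm$ are the distances from $u_0$ to the nearest jump or end of $[0,t]$ on either side. These are independent truncated exponential variables under $e^{-t\Gamma}\nu^{(1)}$. Hence
$$
\zeta:=\int_{\text{long}}e^{-cpx}d\nu^{(1)}\le e^{t\Gamma}\Big[e^{-cp\eta}+\Big(\frac\Gamma{cp}+e^{-cpt/4}\Big)^2\Big]=O(p^{-2}).
$$
The function $m$ does not change if the jumps of the long spins are deleted, after which $m=\hat m$. A spin without jumps has unit weight. Summing over the set of long spins, we bound the integral of the last factor in \eqref{eq:eff} by
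$$
(1+\zeta)^N\int e^{-h_1N\int_0^tW(\hat m(u))du}\,d\nu_\Gamma=(1+\zeta)^N\,(e^{u_0\mathcal H}1)(\bs_0)\,(e^{(t-u_0)\mathcal H}1)(\bs_0).
$$
Lemma~\ref{lem:well} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:p} and Corollary~\ref{cor:kink}}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
The lower bound is Lemmas~\ref{lem:lowA} and~\ref{lem:lowI}. For the upper bound with $h>\Gamma$, fix $\Gamma'<\Gamma<h_0<h$ and then a small $\kappa$. Combine Lemmas~\ref{lem:dich}, \ref{lem:upA} and~\ref{lem:upI} for $p\to\infty$, and let $\Gamma'\uparrow\Gamma$ and $h_0\uparrow h$.

If $h\le\Gamma$, we replace Lemma~\ref{lem:upI} by a cruder bound. We have $\nu_\Gamma(K_t\le\kappa N)\le\kappa^{-\kappa N}e^{t\Gamma\kappa N}$ and $\prem(t\lambda)<t\Gamma$. So \eqref{eq:S} gives $\mathcal F(\mathcal I_\kappa)<t\Gamma$ for small $\kappa$.

The existence of the limit for even $p$ is Lemma~\ref{lem:exist}.
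\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kink}]
Apply Lemma~\ref{lem:dich} at $s=s_c$ with $\kappa=t\min\{\eps,\Gamma_c\}/3$. At a nearby $s$, the trajectories with $\kappa<K_t/N<t\Gamma_c-\kappa$ contribute at most $\exp(N[t\Gamma_c-c+t\Gamma_c|s-s_c|]+o(N))$ to $\fl{e^{tH}}$. By Jensen's inequality, the total is at least $\exp(Nte^{-s}-o(N))$. So these trajectories are negligible for $|s-s_c|\le\eta$, where $\eta\in(0,\eps)$ does not depend on $p$.

Wherever $\theta_p$ is differentiable in $s$, the tilted law of $K_t/N$ concentrates at $-t\partial_s\theta_p$. In our range of $s$, this value therefore avoids $(\kappa,t\Gamma_c-\kappa)$. The convex functions $\theta_p$ converge to $\theta$. Hence, for large $p$, the one-sided values of $-t\partial_s\theta_p$ exceed $t\Gamma_c$ at $s_c-\eta$ and are smaller than $\kappa$ at $s_c+\eta$. Being monotone, $-t\partial_s\theta_p$ must jump across the excluded interval.
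\end{proof}

\appendix

\section{Supplementary Results}

The first lemma is a weak form of known second-moment bounds \cite{Tal00,BKL02}. We include a short proof.

\begin{lemma}\label{lem:cl}
Let $U$ be the $p$-spin glass with $p$ large, and put $\delta_p=\beta_c-p^{-4/3}$. Almost surely, for all $\beta\ge0$,
$$
\liminf_{N\to\infty}N^{-1}\ln\Zcl(\beta)\ge\prem(\beta)-\beta p^{-4/3},
$$
and $N^{-1}\ln\Zcl(\beta)\to\beta^2/2$ if $\beta\le\delta_p$.
\end{lemma}

\begin{proof}
Let $0<\delta\le\delta_p$, and let $X$ count the sites with $U\ge\delta N$. Two sites with overlap $R$ are both counted with probability at most $\exp(-N\delta^2/(1+|R|^p))$. So $\E X^2\le N^C(\E X)^2$, provided that for all $y=1-|R|\in[0,1]$
\begin{equation}\label{eq:2nd}
\delta^2\frac{|R|^p}{1+|R|^p}\le\ln2-\gamma(y/2).
\end{equation}
For $y\ge p^{-1/2}$ and large $p$, the left side is at most $R^2/2$, and the right side is at least $R^2/2$. For $y\le p^{-1/2}$, we use $|R|^p/(1+|R|^p)\le1/(1+e^{py})\le\frac12-\frac15\min\{py,1\}$. The left side is then at most $\ln2-c(p^{-4/3}+\min\{py,1\})$. On the other hand, $\gamma(y/2)=O(\max\{y,p^{-3/2}\}\ln p)$. This proves \eqref{eq:2nd}.

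By the Paley--Zygmund inequality, $\ln\Zcl(\beta)\ge N(\beta\delta-\delta^2/2)-O(\ln N)$ with probability at least $N^{-C}/4$. Gaussian concentration of $\ln\Zcl$ turns this into the almost sure bound $\liminf_NN^{-1}\ln\Zcl(\beta)\ge\beta\delta-\delta^2/2$. Take $\delta=\min\{\beta,\delta_p\}$. The upper bound $\beta^2/2$ follows from Markov's inequality, and continuity extends the bounds from rational $\beta$ to all $\beta$.
\end{proof}

The second lemma uses time discretization, as does the quantum Parisi formula in \cite{MW24}.

\begin{lemma}\label{lem:exist}
For the $p$-spin glass with $p$ even, $\theta_N$ converges almost surely to a constant.
\end{lemma}

\begin{proof}
Let $U^M=\frac tM\sum_{0\le j<M}U(\bw(jt/M))$. We use the following case of \cite[Thm.~1]{Pan18}. For even $p$, $\beta\ge0$ and a probability measure $\mu$ on $\{-1,1\}^M$, the quantity
$$
N^{-1}\,\E\ln\int\exp\Big(\beta\sum_{j}U(\bs(j))\Big)\,d\mu^{\otimes N}
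$$
converges as $N\to\infty$. Together with Gaussian concentration, this shows that $f^M_N(\lambda)=N^{-1}\ln\int e^{\lambda U^M}d\nu_\Gamma$ converges almost surely to a constant. Let $f_N(\lambda)$ be the same expression with $U_t$ in place of $U^M$.

For a fixed trajectory, $\operatorname{Var}(U_t-U^M)\le4pt^2K_t/M$. Given $\eta\in(0,1/2)$, we thus have $\E\int e^{\pm\lambda(U_t-U^M)/\eta}d\nu_\Gamma\le e^{2t\Gamma N}$ for large $M$. By H\"older's inequality, almost surely,
$$
f_N(\lambda)\le(1-\eta)f^M_N\big(\lambda/(1-\eta)\big)+2t\Gamma\eta+o(1),
$$
and the same holds with $f_N$ and $f_N^M$ exchanged. On $\Omega_N$, both functions are $2t$-Lipschitz and equal $t\Gamma$ at zero. Hence $\limsup_N|f_N(\lambda)-f_N^M(\lambda)|=O(\eta)$, and $\eta$ is arbitrary.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC05} A.~Asselah, F.~Castell. A note on random walk in random scenery. arXiv:math/0501068.
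\bibitem{AGH20} L.~Avena, O.~G\"un, M.~Hesse. The parabolic Anderson model on the hypercube. \emph{Stochastic Process. Appl.} 130 (2020). arXiv:1610.00514.
\bibitem{Bov06} A.~Bovier. \emph{Statistical Mechanics of Disordered Systems}. Cambridge University Press, 2006.
\bibitem{BKL02} A.~Bovier, I.~Kurkova, M.~L\"owe. Fluctuations of the free energy in the REM and the $p$-spin SK models. \emph{Ann. Probab.} 30 (2002).
\bibitem{Der80} B.~Derrida. Random-energy model: limit of a family of disordered models. \emph{Phys. Rev. Lett.} 45 (1980).
\bibitem{DT90} V.~Dobrosavljevic, D.~Thirumalai. $1/p$ expansion for a $p$-spin interaction spin-glass model in a transverse field. \emph{J. Phys. A} 23 (1990).
\bibitem{GMW23} J.~P.~Garrahan, C.~Manai, S.~Warzel. Trajectory phase transitions in non-interacting systems: all-to-all dynamics and the random energy model. \emph{Phil. Trans. R. Soc. A} 381 (2023). arXiv:2205.07487.
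\bibitem{KMW25} A.~Kouraich, C.~Manai, S.~Warzel. The quantum random energy model is the limit of quantum $p$-spin glasses. arXiv:2505.02458.
\bibitem{MW23} C.~Manai, S.~Warzel. Spectral analysis of the quantum random energy model. \emph{Commun. Math. Phys.} 402 (2023). arXiv:2202.00334.
\bibitem{MW24} C.~Manai, S.~Warzel. A Parisi formula for quantum spin glasses. arXiv:2403.06155.
\bibitem{MW25} C.~Manai, S.~Warzel. Dynamical phase diagram of the REM under independent spin-flips. arXiv:2506.15353.
\bibitem{Pan18} D.~Panchenko. Free energy in the mixed $p$-spin models with vector spins. \emph{Ann. Probab.} 46 (2018). arXiv:1512.04441.
\bibitem{Tal00} M.~Talagrand. Rigorous low-temperature results for the mean field $p$-spins interaction model. \emph{Probab. Theory Related Fields} 117 (2000).
\bibitem{Tro12} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12 (2012).
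\end{thebibliography}

\end{document}
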